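\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbf E}
\newcommand{\Pb}{\mathbf P}

\title{Wilf's conjecture for deep numerical semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract} We prove Wilf's conjecture for all numerical semigroups
whose Kunz composition has a part larger than an absolute constant.
The multiplicity of a counterexample is therefore bounded by a fixed power
of its embedding dimension\footnote{Math. class: 20M14, 11D07, 05D05.}.
\end{abstract}

\section{Introduction}

A \emph{numerical semigroup} is a submonoid $S$ of $\mathbb N$ with finite
complement. We write $m$ for its \emph{multiplicity} (the least non-zero
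element), $e$ for its \emph{embedding dimension} (the number of minimal
generators), $c$ for its \emph{conductor} (the least integer with
$c+\mathbb N\subset S$) and $n$ for the number of elements of $S$ below $c$.
Wilf asked in \cite{Wilf} whether
\begin{align}\label{wilf}
en&\geq c
\end{align}
always holds. A positive answer is known as \emph{Wilf's conjecture}.

Let $x_j$ count the gaps of $S$ congruent to $j$ modulo $m$.
Following Bacher \cite{Bacher}, we call $x_1+\cdots+x_{m-1}$ the
\emph{NSG-composition} of $S$. Its maximum $\lceil c/m\rceil$ is the
\emph{depth} of $S$. Bacher sorts NSG-compositions by their maximum and shows
that those of maximum at least $4$ are exponentially rare in large genus
(Zhai \cite{ZhaiFib} had shown that their proportion tends to $0$).
Eliahou \cite{ElMac} proved (\ref{wilf}) for maximum at most $3$, after
Kaplan \cite{Kaplan} for maximum at most $2$. Wilf's conjecture is thus a
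problem on the non-generic compositions, which counting arguments discard.
We solve it for all large maxima:

\begin{thm}\label{main} There exists an absolute constant $K$ such that every
numerical semigroup with $c\geq Km$ satisfies $en\geq c$.
\end{thm}

\begin{cor}\label{cormain} A counterexample to Wilf's conjecture has an
NSG-composition with all parts at most $\lceil K\rceil$. It satisfies
$m<e^{K+1}$ and $c<Ke^{K+1}$.
\end{cor}

\begin{rem} The constant $K$ depends neither on $m$ nor on $e$. We do not
compute it, and we prove nothing new for $3<c/m<K$.
\end{rem}

Earlier results give (\ref{wilf}) for $e\leq 3$ \cite{FGH}, for $e\geq m/3$
\cite{ElGraph}, for $m\leq 18$ \cite{BGOW} and in genus at most $100$
\cite{DEF}. We refer to \cite{Delgado} for a survey and to
\cite{CMM,Mar,Almost} for recent work.
The closest predecessor of Theorem \ref{main} is Zhai's inequality \cite{ZhaiWilf}
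\begin{align}\label{zhai}
en&\geq c-(e-2)(m-1)/2 ,
\end{align}
which yields an approximate form of (\ref{wilf}) for fixed $e$. It is void
when $e$ is much larger than the depth.

From \cite{Bacher} we take only the point of view of compositions sorted by
their maximum. From \cite{ZhaiWilf} we take the representation of the Ap\'ery
set by a staircase and the summation along its lines. Our task is to remove
the error term of (\ref{zhai}). The noise used in Section \ref{sectcells} is
the Laplace mechanism of differential privacy \cite{DMNS}. The only result
used without proof is the Erd\H os--Tur\'an inequality.

Section \ref{sectstair} introduces staircases and an exact formula for $en-c$.

Section \ref{sectroad} outlines the proof of Theorem \ref{main}.

Section \ref{sectfirst} collects first properties of counterexamples.

Sections \ref{sectA}, \ref{sectB} and \ref{sectC} exclude three types of
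counterexamples.

Section \ref{sectproof} completes the proof.

\section{Staircases}\label{sectstair}

We assume $m\geq 2$ and we use $m$ as the unit of length. We set $q=c/m$ and
$d=e-1$. We denote by $P$ the set of the $d$ numbers $a/m>1$ where $a\neq m$ is
a minimal generator. Its elements are simply called \emph{generators}.

Choose the lexicographically smallest factorisation of each element of the
Ap\'ery set $\{0,mx_1+1,\ldots,mx_{m-1}+m-1\}$. We get a set
$X\subset\mathbb N^P$ of $m$ vectors, the \emph{staircase} of $S$. It is
closed under decreasing coordinates, since a part of a smallest factorisation
of an Ap\'ery element is again of this kind. We write $y+jp$ for the vector
obtained by adding $j$ to the coordinate $y_p$ of $y$. The \emph{weight} of $y$
is $|y|=\sum_p py_p$. Every class of $\frac1m\mathbb Z/\mathbb Z$ contains the
weight of exactly one element of $X$.

The \emph{level} of $y\in X$ is $t=q-|y|\in(-1,q]$. We set
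$\delta=\lceil t\rceil$ and $\theta=\theta(t)=\lceil t\rceil-t$. The symbols
$\E,\Pb$ refer to the uniform law on $X$, and $\E[F;A]$ means $\E[F1_A]$.
Counting elements of $S$ below $c$ class by class gives
$$N:=\E\delta=n/m ,$$
so (\ref{wilf}) reads $eN\geq q$.

The following fact is used throughout: \emph{$\theta$ is uniformly distributed
on $\{0,\frac1m,\ldots,\frac{m-1}m\}$.} In particular
$\E\theta=\frac12(1-\frac1m)\geq\frac14$, and a half-open arc of
$\mathbb R/\mathbb Z$ with endpoints in $\frac1m\mathbb Z$ contains $\theta$
with probability equal to its length.

For $p\in P$ and $\theta\in[0,1)$ we set $\chi_p(\theta)=\lceil p-\theta\rceil/p$,
so that
\begin{align}\label{steps}
\lceil t+p\rceil-\lceil t\rceil&=p\chi_p(\theta),&
\theta(t+p)-\theta(t)&=p(\chi_p(\theta)-1).
\end{align}

\begin{lem}\label{lemchi} The function $\chi_p$ is non-increasing and
$\E\chi_p=\int_0^1\chi_p=1$. We have $|\chi_p-1|\leq 1/p$ and
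$$\frac1{1+\theta}\leq\chi_p\leq\frac2{1+\theta},\qquad
\chi_{p'}-\chi_p\leq 1-\frac\theta p,\qquad \E(\chi_p-\chi_{p'})^2\leq 0.225 .$$
If $p,p'\geq 2$, then $|\chi_p-\chi_{p'}|\leq 1/2$.
\end{lem}

\begin{proof} If $a$ is the fractional part of $p$, then
$p(\chi_p-1)=1_{[0,a)}-a$. This gives the first assertions. The integer
$j=\lceil p-\theta\rceil$ satisfies $j-1+\theta<p\leq j+\theta$. This gives
the bounds on $\chi_p$, the inequality
$\chi_p-\theta/p\geq\frac{1-\theta}{1+\theta}$, and
$\frac2{2+\theta}\leq\chi_p\leq\frac3{2+\theta}$ for $p\geq 2$. Both bounds on
$\chi_{p'}-\chi_p$ follow.

The variance of $\chi_p$ is $a(1-a)/p^2\leq 1/8$. The covariance of
$\chi_p,\chi_{p'}$ is $a(1-a')/(pp')\geq 0$ if $a\leq a'$. This settles the
quadratic bound if one variance is at most $1/10$. Otherwise
$p,p'\in(1.16,1.57)$ and the covariance exceeds $0.02$, which suffices.
\end{proof}

\subsection{Lines}

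A \emph{$p$-line} is a maximal subset of $X$ of the form
$\{y,y+p,\ldots,y+jp\}$. Let $T_p(y)$ be the level of the last element on the
$p$-line of $y$. For any function $h$, the shift $y\mapsto y+p$ gives
\begin{align}\label{shift}
\E[(1+y_p)h(t);y+p\in X]&=\E[y_ph(t+p)].
\end{align}
A line with last element $y$ has $1+y_p$ elements. Hence
\begin{align}\label{line}
\E h(T_p)=\E[(1+y_p)h(t);y+p\notin X]&=\E h(t)-\E[y_p(h(t+p)-h(t))].
\end{align}
We define the \emph{use} $u_p$, the \emph{waste} $w_p\geq 0$ and the
\emph{loss} $\ell_p$ of $p$ by
\begin{align*}
u_p&=\E[py_p]=\E[t-T_p],\qquad w_p=\E\lceil T_p\rceil,\\
\ell_p&=\E[\theta(T_p)-\theta]=\E[y_p(\theta(t)-\theta(t+p))].
\end{align*}
Formulae (\ref{steps}) and (\ref{line}) give
\begin{align}\label{Nid}
N&=\E[py_p\chi_p]+w_p=u_p+w_p-\ell_p .
\end{align}
Since $q=\E t+\sum_pu_p$, we obtain
\begin{align}\label{wilfid}
eN-q&=\E\theta+\sum_{p\in P}(w_p-\ell_p).
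\end{align}
Set $\beta=\Pb[t>0]$ and $\beta_p=\Pb[y+p\in X]$. The definitions and
$\chi_p\geq 1/2$ imply
\begin{align}\label{easy}
u_p&\leq 2N,&\beta_p&\leq 2N/p,&\ell_p\leq\beta_p\leq\beta&\leq\beta_p+w_p .
\end{align}

\begin{lem}\label{lemone} Inequality (\ref{wilf}) holds if $d=1$. It holds
also if every generator with $w_p<\ell_p$ exceeds $(q+1)/2$.
\end{lem}

\begin{proof} We always have $\ell_p\leq 1-\frac1m-\E\theta=\E\theta$. This
settles $d=1$ (and gives (\ref{zhai})). An element of $X$ has weight less than
$q+1$, so $\sum_{p>(q+1)/2}y_p\leq 1$. Since $\ell_p\leq\E[y_p\theta]$, the
generators exceeding $(q+1)/2$ have total loss at most $\E\theta$.
\end{proof}

\section{Road map for proving Theorem \ref{main}}\label{sectroad}

A \emph{bad sequence} is a sequence of counterexamples to (\ref{wilf}) with
$q\to\infty$. We have to show that none exists, and we may pass freely to
subsequences. The symbols $O,o,\lesssim,\asymp$ refer to the sequence. Their
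constants are uniform in all other data (generators, bins, cells), and
inequalities are claimed only for all late enough terms.

Let $p_*$ be the $\lceil d/3\rceil$-th smallest generator. We set
$$\gamma=q/d,\qquad s_0=p_*+\gamma,\qquad k=q/s_0 .$$
We will see that $s_0$ is the order of magnitude of typical positive levels.
By (\ref{wilfid}) we must compare the total loss with the total waste. We
distinguish three cases.

If $\gamma\to\infty$, we use that $X$ is a set of representatives of a group.
Two lines leaving $X$ near the same point cannot both re-enter $X$ without
creating waste. This waste is too large.

If $\gamma$ is bounded and $p_*\geq q^{9/10}$, almost all generators are nearly
equal. A Fourier argument shows that the total loss tends to $0$, unless
Lemma \ref{lemone} applies.

If $\gamma$ is bounded and $p_*<q^{9/10}$, factorisations are long. The
proportions in which they use generators of various sizes hardly change along
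a step of a line. We condition on these proportions and compare loss and waste
for pairs of sizes. Sizes shared by too few generators are treated last.

\section{First properties of counterexamples}\label{sectfirst}

We set $W=\sum_pw_p$.

\begin{lem}\label{lemfirst} A counterexample satisfies $\gamma/3\leq N<\gamma$,
$\beta\leq 9\gamma/s_0$ and $W\leq d\beta\leq 9k$. It has a generator
$p^\circ\geq p_*$ with $w_{p^\circ}\leq 3\beta/2$ and $\beta_{p^\circ}\geq\beta/4$.
\end{lem}

\begin{proof} We have $eN<q\leq(2d+1)N$ by (\ref{easy}). By (\ref{wilfid}) we
have $\sum_p(w_p-\ell_p)<0$, hence $W\leq d\beta$. Every term of this sum is at
least $-\beta$, and at least $2d/3$ generators are $\geq p_*$. One of them,
$p^\circ$, thus satisfies $w_{p^\circ}-\ell_{p^\circ}\leq\beta/2$. Now
(\ref{easy}) gives $w_{p^\circ}\leq 3\beta/2$, $\beta_{p^\circ}\geq\beta/4$ and
$\beta p_*\leq 8\gamma$. Adding $\beta\gamma\leq\gamma$ ends the proof.
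\end{proof}

\begin{lem}\label{lemtail} If $s_0\to\infty$ in a bad sequence, then
$\Pb[s_0/200\leq t\leq 720s_0]\gtrsim\gamma/s_0$. In particular
$\beta\asymp\gamma/s_0$.
\end{lem}

\begin{proof} Apply (\ref{line}) to $h(t)=(\lceil t\rceil-s)^+$ with $s=30s_0$.
For $p\leq p_*$ we get $\E(\delta-s)^+\leq w_p+2\E[py_p;t>s/2]$. Averaging over
these at least $d/3$ generators gives
$$\E(\delta-s)^+\leq 3\beta+6\gamma\Pb[t>s/2]\leq 3\beta+12\gamma N/s\leq N/2 .$$
Thus $\E\min(\delta,30s_0)\geq\gamma/6$. Levels below $s_0/200$ contribute at
most $(s_0/200+1)\beta\leq\gamma/12$. Hence
$\Pb[t\geq s_0/200]\geq\gamma/(360s_0)$, while
$\Pb[t>720s_0]\leq\gamma/(720s_0)$.
\end{proof}

\begin{lem}\label{lemtiny} If $p_*\to\infty$ in a bad sequence, every generator
$p\leq\frac23p_*$ satisfies $w_p\gtrsim\beta p_*$. There are thus only
$O(d/p_*)$ such generators.
\end{lem}

\begin{proof} Let $\psi(t)$ be the distance from $t$ to $p^\circ\mathbb Z$ for
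$t>0$, and $0$ otherwise. For $t>0$ we have
$\psi(t)\leq\lceil T_{p^\circ}\rceil+1$, so $\E\psi\leq 5\beta/2$. Choose $j$ with
$jp\in[p^\circ/3,2p^\circ/3]$. If $t>p^\circ-1$, then
$\psi(t)+\psi(t-jp)\geq p^\circ/3$. Therefore
$\Pb[t>p^\circ-1,\ y+jp\in X]\leq 15\beta/p^\circ$. On the other hand
$\Pb[t>p^\circ-1]\geq\beta_{p^\circ}\geq\beta/4$. With probability at least
$\beta/8$ we thus have $t>p^\circ-1$ and $y+jp\notin X$, and then
$T_p>p^\circ/3-1$.
\end{proof}

\section{Counterexamples with large $\gamma$}\label{sectA}

\begin{prop}\label{propA} There is no bad sequence with $\gamma\to\infty$.
\end{prop}

Consider such a sequence, and numbers $s<s'\leq 2s$ with
$s\asymp s'-s\asymp s_0$. A generator $p$ is \emph{large in $y$} if
$py_p\geq 4s$. Let $\nu(y)$ be the number of generators which are large in $y$.

\begin{lem}\label{lemr} There is a function $r:X\to\mathbb N$ with
$$\E r\geq\E[\nu;t\leq s-1],\qquad \E\binom r2\lesssim\frac{k^2}\gamma,\qquad
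\Pb[r\geq 1]\leq\Pb[t\leq s']+O(k/\gamma).$$
\end{lem}

\begin{proof} Set $j_p=\lceil s/p\rceil$. Call $y$ \emph{$p$-blocked} if
$y+j_pp\notin X$, and \emph{low} if $t>s'$. A $p$-blocked element satisfies
$T_p>t-s$. Hence
\begin{align}\label{blocked}
\Pb[y\text{ is low and $p$-blocked}]&\leq w_p/(s'-s).
\end{align}
Let $\pi_p(y)$ be the element of $X$ whose weight is congruent to $|y|+j_pp$
modulo $1$. The permutation $\pi_p$ of $X$ sends the elements which are not
$p$-blocked onto $\{b:b_p\geq j_p\}$. It thus sends the $p$-blocked elements
onto $\{b:b_p<j_p\}$. We define $r(y)$ as the number of $p$ such that $y$ is
$p$-blocked and $\pi_p(y)$ is low. The third inequality follows from
(\ref{blocked}) and $W\leq 9k$.

Let $p$ be large in an element $y$ of level at most $s-1$. Then $y$ is
$p$-blocked. Reducing $y_p$ modulo $j_p$ gives an element $b$ with $b_p<j_p$
and level greater than $3s-1\geq s'$. For fixed $p$ the map $y\mapsto b$ is
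injective on $p$-blocked elements. This proves the first inequality.

Suppose that $p\neq p'$ are both counted by $r(y)$, and set $b=\pi_p(y)$,
$b'=\pi_{p'}(y)$. The vectors $b+j_{p'}p'$ and $b'+j_pp$ have congruent weights.
If both were in $X$ they would be equal, contradicting $b_p<j_p$. So $b$ is
$p'$-blocked or $b'$ is $p$-blocked. Summing (\ref{blocked}) over ordered pairs
gives $\E\binom r2\leq dW/(s'-s)\lesssim dk/s_0=k^2/\gamma$.
\end{proof}

\begin{lem}\label{lemforward} Let $Y\subset X$ consist of elements with
$6s\leq t=O(s_0)$. Let $Y^p$ be the set of elements of level at most $s-1$ on
the $p$-lines meeting $Y$. Then $p$ is large in all elements of $Y^p$ and
$\Pb[Y]\lesssim\Pb[Y^p]+w_p/s$.
\end{lem}

\begin{proof} The first claim is clear. Lines with $T_p>s/2$ have total
probability at most $2w_p/s$. Any other line meeting $Y$ contains
$\gtrsim 1+s/p$ elements of $Y^p$ and $O(1+s_0/p)$ elements of $Y$.
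\end{proof}

\begin{proof}[Proof of Proposition \ref{propA}] Take first $s=s_0/1200$ and
$s'=2s$. Apply Lemma \ref{lemforward} to the set of Lemma \ref{lemtail} and sum
over $p$. Since $d\gamma/s_0=k$ and $W/s=o(k)$, we get $\E r\gtrsim k$. As
$\E\binom r2=o(k^2)$, this forces $k=O(1)$. Hence $s_0\asymp q$ and $W=O(1)$.

We may assume that $d$ is bounded or tends to infinity. In the latter case
$p_*\asymp q$, and all generators exceed $\frac23p_*$: otherwise Lemmas
\ref{lemtail} and \ref{lemtiny} give $W\gtrsim\gamma\to\infty$. In both cases,
every vector of weight at least $q/5$ has a coordinate with $py_p\gtrsim q$.
We can thus fix $s_1\asymp q$ with $12s_1\leq\min(s_0/200,q/4)$ such that
$\nu(y)\geq 1$ whenever $|y|\geq q/5$ and $s\in[s_1,2s_1]$.

Let $Y=\{12s_1\leq t\leq 4q/5\}$. We claim that $\Pb[Y]\gtrsim 1/d$. Lemma
\ref{lemtail} gives $\Pb[t\geq 12s_1]\gtrsim 1/d$. By Lemma \ref{lemone} we have
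$d\geq 2$ and there is a generator $p_1\leq(q+1)/2$. Choose $j$ with
$jp_1\in[q/4,(q+1)/2]$. If $t>4q/5$, then $y+jp_1$ is in $Y$ unless
$T_{p_1}>q/4$. This exception has probability $O(1/q)=o(1/d)$, which proves the
claim.

Let $s\in[s_1,2s_1]$. Choose a large generator in every $y\in Y$, and let $Y_p$
be the set of $y\in Y$ for which this choice is not $p$. Then
$\sum_p\Pb[Y_p]=(d-1)\Pb[Y]\gtrsim 1$. In every element of $(Y_p)^p$, both $p$
and another generator are large. Lemma \ref{lemforward} gives
$\E[\nu;\nu\geq 2,\ t\leq s-1]\gtrsim 1$. Since $\nu\geq 1$ for $t\leq s-1$,
there is a constant $c_1>0$, independent of $s\in[s_1,2s_1]$, with
$$\E[\nu;t\leq s-1]\geq\Pb[t\leq s-1]+c_1 .$$
Cutting $[s_1,2s_1]$ into a large fixed number of equal intervals, we find
$s<s'$ in it with $s'-s\asymp q$ and $\Pb[s-1<t\leq s']<c_1/2$. Lemma \ref{lemr}
now gives the contradiction
$$\Pb[t\leq s-1]+c_1\leq\E r\leq\Pb[r\geq 1]+\E\binom r2\leq\Pb[t\leq s']+o(1).
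\qedhere$$
\end{proof}

\section{Counterexamples with large generators}\label{sectB}

\begin{prop}\label{propB} There is no bad sequence with $\gamma=O(1)$ and
$p_*\geq q^{9/10}$.
\end{prop}

We use the Erd\H os--Tur\'an inequality (see \cite[Chapter 1]{Mont}): a
probability measure $\mu$ on $\mathbb R/\mathbb Z$ gives every arc a mass which
differs from its length by $O(1/J+\sum_{j=1}^J|\hat\mu(j)|/j)$, for any integer
$J\geq 1$.

\begin{proof}[Proof of Proposition \ref{propB}] We have $m>d\gtrsim q$,
$k\asymp q/p_*\leq q^{1/10}$ and $\beta\asymp k/d$. Set $\varepsilon=k/p_*$.

The set $Y=\{t>p_*/2\}$ has probability at least $\beta_{p^\circ}\geq\beta/4$.
Choose $(y,p)$ uniformly in $Y\times P$. Since $W\leq d\beta$, we have
\begin{align}\label{miss}
y+p&\notin X\quad\text{with probability }O(1/p_*).
\end{align}
We have $p\leq\frac23p_*$ with probability $O(1/p_*)$ by Lemma \ref{lemtiny}.
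An element of $X$ is of the form $y+p$ with $p>\frac23p_*$ in $O(k)$ ways. The
probability that $p>\frac23p_*$ and $y+p$ is an element of $X$ of positive
level is thus $O(k/d)=O(1/p_*)$. So there is a $y$ such that $y+p$ has level in
$(-1,0]$ for all but $O(d/p_*)$ generators. Hence
$Q=\{p:|p-p_*|<1\}$ contains all but $O(d/p_*)$ generators.

By (\ref{easy}), the generators outside $Q$ have total loss $O(\varepsilon)$ and
total use $O(k)$. The number $\lambda(y)=\sum_{p\in Q}y_p$ is $O(k)$, and we get
$\E|q-\lambda p_*|=O(k)$. With probability $1-O(\varepsilon)$ we thus have
$|q-\lambda p_*|<p_*/5$. This determines a value $\lambda=k_0\geq 1$, with
$k_0\asymp k$.

If $k_0=1$, then $p_*>5q/6$. By Lemma \ref{lemtiny} every $p\leq(q+1)/2$
satisfies $w_p\geq\beta\geq\ell_p$. This contradicts Lemma \ref{lemone}.

Assume $k_0\geq 2$. Choose $y^0$ uniformly in $\{\lambda=k_0\}$, and view it as
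a multiset of generators. Delete a uniformly chosen one of its $k_0$ members in
$Q$, say $p_1$, to get $y^1$. Delete in the same way $p_2$ from $y^1$ to get
$y^2$. Given $y^1$, the probability of $p_1=p$ is proportional to $1+y^1_p$ if
$y^1+p\in X$ and is zero otherwise. Moreover $y^1\in Y$, and the law of $y^1$ is
at most a constant times the uniform law on $Y$, because $d/k_0\asymp1/\beta$.
By (\ref{miss}) and $k_0/d=O(1/p_*)$, the pair $(y^1,p_1)$ is within total
variation $O(\varepsilon)$ of a pair in which $p_1$ is uniform on $Q$ and
independent of $y^1$.

Given $y^1$, the generator $p_1$ is independent of $p_2$. So $p_1$ is also
nearly uniform and independent of $(y^2,p_2)$. Since $p_1$ and $p_2$ are
exchangeable given $y^2$, the generator $p_2$ is nearly uniform and independent
of $y^2$, again up to $O(\varepsilon)$.

Let $\mu_i$ be the law of $\theta(y^i)$, and $\mu$ the law modulo $1$ of a
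uniform element of $Q$. We have shown
$\hat\mu_0=\hat\mu_1\hat\mu+O(\varepsilon)$ and
$\hat\mu_1=\hat\mu_2\hat\mu+O(\varepsilon)$. For $0<j<m$ we have
$\hat\mu_0(j)=O(\varepsilon)$, and thus
$$|\hat\mu_1(j)|^2\leq|\hat\mu_2(j)\hat\mu(j)^2|+O(\varepsilon)=O(\varepsilon).$$
The Erd\H os--Tur\'an inequality with $J=\lceil\varepsilon^{-1/2}\rceil$ shows
that $\theta(y^1)$ has mean $\frac12+O(\varepsilon^{1/3})$. So has
$\theta(y^0)$. The total loss of $Q$ is $k_0$ times the difference of these
means, up to $O(k\varepsilon)$. Hence
$\sum_p\ell_p=O(k\varepsilon^{1/3})=o(1)$, which contradicts (\ref{wilfid}).
\end{proof}

\section{Counterexamples with long factorisations}\label{sectC}

\begin{prop}\label{propC} There is no bad sequence with $\gamma=O(1)$ and
$p_*<q^{9/10}$.
\end{prop}

Throughout this section we consider such a sequence, and we assume that $p_*$
is bounded or tends to infinity. We set
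$$g=\gamma/p_*,\qquad\kappa=k^{-1/100}.$$
Then $g=O(1)$, $dg\asymp k\gtrsim q^{1/10}$ and $m>d\gtrsim q$. The number
$\gamma$ may tend to $0$ arbitrarily fast.

Section \ref{sectsize} discards generators which are not of order $p_*$.
Sections \ref{sectcells}--\ref{sectboundary} treat most of the others, and
Section \ref{sectrare} treats the rest.

\subsection{Generators of the wrong size}\label{sectsize}

\begin{lem}\label{lemhuge} Along a subsequence, there is a constant $L_0>1$
such that $u_p\leq N/3$ for all $p>L_0p_*$.
\end{lem}

\begin{proof} We may assume that $\phi(s)=\lim N^{-1}\E(\delta-sp_*)^+$ exists
for every integer $s$. Let $\phi=\inf_s\phi(s)$, and fix an integer $L\geq 1$.

For $p>Lp_*$, both $u_p=\E[t-T_p]$ and
$\E[py_p\chi_p]=\E[\delta-\lceil T_p\rceil]$ are at most
$$\E[t+1;t+1>Lp_*]\leq\frac L{L-s-1}\E(\delta-sp_*)^+\qquad(s<L-1).$$
They are thus at most $(\phi+\eta_L)N$, where $\eta_L\to 0$ as $L\to\infty$.

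For $p\leq Lp_*$ and $s>L+1$, apply (\ref{line}) to
$h=\min(\lceil t\rceil,sp_*)$. It gives
$$\E[py_p\chi_p]\leq N-\E(\delta-sp_*)^++2\E[py_p;t>(s-L-1)p_*].$$
The last terms sum to at most $2qN/(s-L-1)$. Taking $s$ large, we see that
$\E[py_p\chi_p]$ is at most $(1-\phi+o(1))N$ on average over these generators.
They form at least a third of $P$.

Finally $\sum_p\E[py_p\chi_p]\geq\E\frac{q-t}{1+\theta}\geq q\log 2-N$ and
$q>dN$. Letting $L\to\infty$ we get
$\log 2\leq\max(1-\phi,\frac{1+\phi}3)$. As $\log 2>2/3$, this implies
$\phi\leq 1-\log 2<1/3$.
\end{proof}

Let $P_1$ be the set of generators $p\leq L_0p_*$, from which we remove those
with $p\leq\frac23p_*$ if $p_*\to\infty$. Then $|P_1|\gtrsim d$ and
$p\asymp p_*$ on $P_1$. For $p,p'\in P_1$, the formula for $\chi_p$ in the proof
of Lemma \ref{lemchi} gives
\begin{align}\label{L1}
\E|\chi_p-\chi_{p'}|&\lesssim\min(|p-p'|,1)/p_* .
\end{align}

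Let $\chi$ be an average of functions $\chi_p$ with $p\in P_1$, to be chosen
below. It is non-increasing, has mean $1$ and values in $[\frac12,2]$, and
$|\chi-1|\lesssim 1/p_*$. We set
$$E_p=\E[py_p\chi]-N\quad(p\in P),\qquad E_1=\E[\delta\chi]-N .$$
Multiplying $q=\delta-\theta+\sum_ppy_p$ by $\chi$ and taking means gives
\begin{align}\label{budget}
\frac18\leq\E[\theta\chi]&<E_1+\sum_{p\in P}E_p .
\end{align}
By (\ref{Nid}) we have $E_p=\ell_p-w_p+O(g)$, and $\ell_p\leq\beta\lesssim g$.
Together with Lemmas \ref{lemtail}, \ref{lemtiny} and \ref{lemhuge} this shows
\begin{align}\label{Ebounds}
E_p\leq O(g)\quad(p\in P_1\cup\{1\}),&\qquad E_p\leq-g/9\quad(p\in P\setminus P_1).
\end{align}

\subsection{Bins and cells}\label{sectcells}

Let $p_0$ be a median element of $P_1$, and set $\sigma(p)=\min(|p-p_0|,1)$. We
partition $P_1$ into \emph{bins}. The \emph{central bin} consists of the
generators with $|p-p_0|\leq k^{-2}$. Two other generators are in the same bin
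if they are on the same side of $p_0$, if their distances to $p_0$ are in the
same interval $((1+\kappa)^ik^{-2},(1+\kappa)^{i+1}k^{-2}]$, and if their
fractional parts are in the same interval $[j\kappa,(j+1)\kappa)$. There are
$O(\kappa^{-2}\log q)=O(\kappa^{-3})$ bins.

Choose an element $p_B$ in each bin $B$ and set
$\varepsilon_B=\kappa\sigma(p_B)+2k^{-2}$. The fractional parts of $B$ span an
arc of length at most $\varepsilon_B$. Let $I_B$ be this arc without its right
endpoint. For $p\in B$ we have $|p-p_B|\lesssim\varepsilon_Bp_*$ and
\begin{align}\label{binning}
|\theta(t+p)-\theta(t+p_B)|+p|\chi_p-\chi_{p_B}|&\lesssim 1_{I_B}(\theta)+\varepsilon_B .
\end{align}

A bin and its generators are \emph{rare} if $|B|<\kappa^{-3}/g$. There are
$O(\kappa^{-6}/g)=o(d)$ rare generators. Let $Q$ be the union of the other bins.
From now on $B,B'$ denote bins in $Q$. We set
$$\chi=\frac1{|Q|}\sum_B|B|\chi_{p_B},\qquad
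\sigma=\frac1{|Q|}\sum_{p\in Q}\sigma(p),\qquad W_Q=\sum_{p\in Q}w_p .$$
The main step is the following result, proved in Section \ref{sectboundary}:

\begin{prop}\label{propbulk} There is a constant $c_2>0$ such that
$$\sum_{p\in Q}E_p\leq-c_2(W_Q+k\sigma)+o(1).$$
\end{prop}

Let $G_B(y)=|B|^{-1}\sum_{p\in B}y_p$. Let $\xi_B$ be real random variables,
independent of each other and of $y$, with density proportional to
$\exp(-|\xi|/(\kappa^2g))$. We call the vector $\zeta=(G_B(y)+\xi_B)_B$ the
\emph{cell} of $y$. We write $\E_\zeta,\Pb_\zeta$ for conditioning on $\zeta$,
and $N_\zeta=\E_\zeta\delta$.

Replacing $y$ by $y+p$ changes at most one $G_B$, by $1/|B|\leq\kappa^3g$. It
thus changes the density of $\zeta$ by a factor $1+O(\kappa)$. So (\ref{shift})
survives conditioning: for $h\geq 0$ and $p\in P$,
\begin{align}\label{cshift}
\E_\zeta[(1+y_p)h(t);y+p\in X]&=(1+O(\kappa))\E_\zeta[y_ph(t+p)].
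\end{align}
Set $w_p(\zeta)=\E_\zeta[(1+y_p)\delta;y+p\notin X]$. Its mean over $\zeta$ is
$w_p$. If $0\leq h(t)\leq\lceil t\rceil$ for all $t>-1$, we get
\begin{align}\label{cline}
0\leq\E_\zeta h(t)-\E_\zeta[y_p(h(t+p)-h(t))]
+O(\kappa\E_\zeta[py_p(\delta+2)])&\leq w_p(\zeta),
\end{align}
with equality on the right for $h(t)=\lceil t\rceil$. The error terms of
(\ref{cline}) sum over $p$ to $O(\kappa q(N_\zeta+1))$. Taking
$h(t)=\lceil t\rceil$ and summing over $P$ gives $N_\zeta\geq\gamma/3$ in every
cell.

By (\ref{Nid}), $\sum_{p\in Q}E_p$ is the mean over $\zeta$ of
$\Lambda_\zeta-W_\zeta$, where
$$\Lambda_\zeta=\sum_{p\in Q}\E_\zeta[py_p(\chi-\chi_p)],\qquad
W_\zeta=\sum_{p\in Q}w_p(\zeta).$$
We have $|\Lambda_\zeta|\leq 2(q+1)$, and (\ref{cline}) gives
$W_\zeta=(1+o(1))|Q|N_\zeta+O(q)$. We can thus fix a constant $L_1$ such that
\begin{align}\label{heavy}
N_\zeta>L_1\gamma\quad&\Longrightarrow\quad W_\zeta\geq 4(q+1)\geq 2\Lambda_\zeta .
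\end{align}
Cells with $N_\zeta>L_1\gamma$ are \emph{heavy}. The others are \emph{light}
and satisfy $W_\zeta=O(q)$.

A light cell is \emph{regular} if
$\Pb_\zeta[\max_B|\xi_B|>\kappa g]\leq q^{-20}$. We have
$\Pb[|\xi_B|>\kappa g]=\exp(-1/\kappa)$. By Markov's inequality, light cells
which are not regular have total probability at most $q^{-20}$.

In a regular cell we set
$$a_B=\max(\zeta_B,0),\quad u_B=p_Ba_B,\quad M_B=\E_\zeta\chi_{p_B},\quad
w_B=\frac1{|B|}\sum_{p\in B}w_p(\zeta).$$
Since $G_B\lesssim qg$, every function $F$ with $|F|=O(q)$ satisfies
\begin{align}\label{freeze}
\E_\zeta[G_BF]&=a_B\E_\zeta F+O(\kappa g\E_\zeta|F|+gq^{-10}).
\end{align}
Average (\ref{cline}) over $p\in B$. Since $N_\zeta=O(1)$, the error term is
$O(\kappa p_*(a_B+g))$. The case $h(t)=\lceil t\rceil$ then shows that
$a_B=O(g)$. The averaged error term is thus $O(\kappa\gamma)$, and
$w_B=O(\gamma)$.

\subsection{Two bins in a cell}\label{sectpair}

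A cell is \emph{tame for $B,B'$} if it is regular and $|M_B-M_{B'}|\leq 0.49$.
We set
$$\mathcal E_{B,B'}=\kappa\gamma\E_\zeta|\chi_{p_B}-\chi_{p_{B'}}|
+g\Pb_\zeta[\theta\in I_B\cup I_{B'}]+g(\varepsilon_B+\varepsilon_{B'}).$$
By (\ref{L1}) and the uniform distribution of $\theta$, its mean over $\zeta$ is
$O(g(\varepsilon_B+\varepsilon_{B'}))$.

\begin{lem}\label{lempair} In a regular cell we have
$$(u_B-u_{B'})(M_{B'}-M_B)\leq w_B+w_{B'}+O(\mathcal E_{B,B'}).$$
In a tame cell, $w_B+w_{B'}$ can be replaced by $0.98(w_B+w_{B'})$.
\end{lem}

\begin{proof} We write $p,a,u,M,w$ for the data of $B$, and use primes for
$B'$. We may assume $u>u'$ and $D=M'-M>0$. Set $\beta_0=\Pb_\zeta[t\leq 0]$ and
$b_0=\E_\zeta[\theta;t\leq 0]\leq\beta_0$. Apply (\ref{cline}) to $1_{t>0}$ and
to $t^+$, average over $B$ and use (\ref{freeze}). Up to $O(\kappa\gamma)$ we get
\begin{align}\label{twoh}
0\leq 1-(1+a)\beta_0&\leq w,&0\leq\E_\zeta t^+-u+ab_0&\leq w,
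\end{align}
and the same for $B'$. Subtracting gives, up to $O(\kappa\gamma)$,
\begin{align}\label{diff}
\beta_0(a-a')&\leq w',&u-u'&\leq w'+b_0(a-a')\leq 2w'.
\end{align}
Since $\kappa\gamma D\leq\mathcal E_{B,B'}$, this proves both claims if
$D\leq 1/2$.

Assume $D>1/2$. Then $\kappa\gamma=O(\mathcal E_{B,B'})$, and we omit errors
$O(\mathcal E_{B,B'})$ from now on.

If $p'\leq p$, then $a-a'\leq(u-u')/p$, and (\ref{diff}) gives
$(u-u')(1-b_0/p)\leq w'$. Lemma \ref{lemchi} gives $D\leq 1-b_0/p$, and we are
done.

If $p<p'$, then $p<2$ by Lemma \ref{lemchi}. Set $z=p'/p>1$ and $x=u'/u<1$, so
that $a'=ax/z\leq a$. Set also
$$b_+=\E_\zeta[\theta;t>0],\qquad b=\E_\zeta\theta(t+p),\qquad
b'=\E_\zeta\theta(t+p').$$
Apply (\ref{cline}) to $\theta(t)1_{t>0}$ and use (\ref{binning}). We get
$$a'b'\leq(1+a')b_+\leq(1+a)b_+\leq ab+w ,$$
hence $a(b'-b)\leq a-a'+w$. By (\ref{steps}) we have
$p'D=b'-b+(p'-p)(1-M)$. As $M\geq 1/p$, it follows that
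$$uD\leq uD_0+w\qquad\text{with}\quad D_0=\frac{1-x/z+(z-1)(p-1)}{zp}.$$
If $x\geq 1-p/2$, then
$$zp\left(\tfrac12-D_0\right)\geq(1-p/2)(z+1/z-2)\geq 0 .$$
So $(u-u')D\leq(u-u')/2+w\leq w'+w$ by (\ref{diff}). If $x\leq 1-p/2$, then
$$z(1-x-pD_0)=(z-1)(2-p-x(1+1/z))\geq 0 .$$
So $D_0\leq(1-x)M$ and $uD\leq(u-u')M+w$. Now (\ref{cline}) for
$\lceil t\rceil$ gives $w=N_\zeta-uM$ and $w'=N_\zeta-u'M'$. Therefore
$$(u-u')D=uD-(u-u')M+w'-w\leq w'.\qedhere$$
\end{proof}

\subsection{Waste at the boundary}\label{sectboundary}

Lemma \ref{lempair} keeps a part of the waste of tame cells. The next result
shows that this part outweighs the errors. The reason is that two generators of
different sizes cannot be exchanged freely in elements of level close to $-1$.

\begin{lem}\label{lemboundary} Suppose that one of the bins $B,B'$ satisfies
$\sigma(p_B)\geq k^{-3/2}$, and that the other is central or on the other side
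of $p_0$. Then
$$\E[w_B+w_{B'};\zeta\text{ tame}]+g\Pb[\zeta\text{ heavy}]
\gtrsim g(\sigma(p_B)+\sigma(p_{B'})).$$
\end{lem}

\begin{proof} Name the bins so that $\max B<\min B'$, and set
$\Delta=\min(\min B'-\max B,1)\in\frac1m\mathbb Z$. We have
$\Delta\asymp\sigma(p_B)+\sigma(p_{B'})$ and $\varepsilon_B\leq\Delta$. Set
$$t_j=\min(0,-1+j\Delta),\qquad\psi_j=\Pb_\zeta[t\leq t_j].$$
We claim that for every fixed $J$ and every regular cell
\begin{align}\label{strip}
g\psi_J&\lesssim w_B+w_{B'}+gq^{-10},
\end{align}
with a constant depending on $J$. If $u_B\leq\gamma/12$, then (\ref{cline}) gives
$w_B\geq N_\zeta-2u_B-o(\gamma)\gtrsim g$. Otherwise $a_B\asymp g$. Let
$H=\{0<t\leq t_{j+1}+\max B\}$. Averaging (\ref{cshift}) over $B$ and using
(\ref{freeze}) gives $g\psi_{j+1}\lesssim\Pb_\zeta[H]+gq^{-10}$. For $y\in H$
and $p'\in B'$, either $y+p'\notin X$ or $y+p'$ has level at most $t_j$.
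Averaging (\ref{cshift}) over $B'$ thus gives
$\Pb_\zeta[H]\lesssim w_{B'}+g\psi_j+gq^{-10}$. Since $\psi_0=0$, the claim
follows by induction.

Suppose first $J\Delta\leq 1/2$, for a constant $J$ to be chosen. Let
$I=[1-J\Delta,1)$, so that $\psi_J=\Pb_\zeta[t\leq 0,\theta\in I]$. The arcs
$I+p$ for $p\in B$ lie in a common arc $I'$ of probability at most
$(J+1)\Delta$. Apply (\ref{cshift}) to the indicator of
$\{t>0,\theta\in I\}$ and average over $B$. Since $a_B=O(1)$, there is a
constant $\lambda<1$ independent of $J$ such that
$$\Pb_\zeta[t>0,\theta\in I]\leq\lambda\Pb_\zeta[\theta\in I']+O(w_B+q^{-10})$$
in every regular cell. By (\ref{L1}), cells which are not tame have probability
at most $\Pb[\zeta\text{ heavy}]+O(\Delta)$. Integrating over tame cells yields
$$\E[\psi_J;\zeta\text{ tame}]\geq J\Delta-\lambda(J+1)\Delta-O(\Delta)
-\Pb[\zeta\text{ heavy}]-O(\E[w_B;\zeta\text{ tame}]),$$
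with constants independent of $J$. We fix $J$ so large that the first three
terms sum to at least $\Delta$. Then (\ref{strip}) and $g=O(1)$ prove the lemma.

Suppose now $J\Delta>1/2$. Then $\psi_{2J}=\Pb_\zeta[t\leq 0]$, and (\ref{twoh})
gives $\psi_{2J}+w_B\gtrsim 1$. By (\ref{strip}), every regular cell satisfies
$w_B+w_{B'}\gtrsim g$. By Lemma \ref{lemchi} we have $|M_B-M_{B'}|>0.49$ with
probability at most $0.225/0.49^2<0.94$. So a cell is tame or heavy with
probability at least $0.05$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propbulk}] For a quantity $F_{B,B'}$ we
write
$$\langle F\rangle=\frac1{2|Q|}\sum_{B,B'}|B||B'|F_{B,B'} .$$
In a regular cell we have $W_\zeta=\langle w_B+w_{B'}\rangle$. The definition of
$\chi$, (\ref{binning}) and (\ref{freeze}) give
$$\Lambda_\zeta=\langle(u_B-u_{B'})(M_{B'}-M_B)\rangle
+O(\langle\mathcal E_{B,B'}\rangle).$$
The mean of $\langle\mathcal E_{B,B'}\rangle$ is $O(\kappa k\sigma+1/k)$. Set
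$$V=\E[W_\zeta;\zeta\text{ heavy}]
+\big\langle\E[w_B+w_{B'};\zeta\text{ tame for }B,B']\big\rangle .$$
Light cells which are not regular contribute $o(1)$ to the means of
$\Lambda_\zeta$ and $W_\zeta$. Thus (\ref{heavy}) and Lemma \ref{lempair} give
$$\sum_{p\in Q}E_p\leq-V/50+O(\kappa k\sigma)+o(1).$$

The central bin and the bins on a given side of $p_0$ contain at least a third
of $Q$. We have also $k\Pb[\zeta\text{ heavy}]\lesssim V$ by (\ref{heavy}).
Summing Lemma \ref{lemboundary} over pairs of bins gives
$k\sigma\lesssim V+k^{-1/2}$.

Finally, a regular cell fails to be tame for $B,B'$ with probability
$O((\sigma(p_B)+\sigma(p_{B'}))/p_*)$ by (\ref{L1}), and
$w_B+w_{B'}=O(\gamma)$ in such a cell. Hence $W_Q\lesssim V+k\sigma+o(1)$. The
three estimates prove the proposition.
\end{proof}

\subsection{Rare generators}\label{sectrare}

Proposition \ref{propbulk}, (\ref{budget}) and (\ref{Ebounds}) imply
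\begin{align}\label{rigid}
W_Q+k\sigma+g|P\setminus Q|&\lesssim\kappa^{-6}=k^{0.06}.
\end{align}
This determines the law of $t$ almost completely. Let $g_0=\gamma/p_0\asymp g$
and $\lambda=g_0/(1+g_0)$. Let $t^*$ be a random variable which is uniform on
$A_i=(ip_0-1,ip_0]$ with probability $(1-\lambda)\lambda^i$, for $i\geq 0$. We
have $\E\lceil t^*\rceil=p_0g_0=\gamma$.

\begin{lem}\label{lemlaw} Every interval $A\subset(0,\infty)$ satisfies
$$|\Pb[t\in A]-\Pb[t^*\in A]|\lesssim gk^{-0.4}.$$
\end{lem}

\begin{proof} By (\ref{rigid}), the set $Q_0=\{p\in Q:|p-p_0|\leq k^{-1/2}\}$
contains all but $O(dk^{-0.4})$ generators. The other generators have total use
$O(qk^{-0.4})$. Since $|y|=q-t$, the mean $G(y)$ of $y_p$ over $Q_0$ satisfies
$G\lesssim g$ and $\E|G-g_0|\lesssim gk^{-0.4}$.

Let $A\subset(0,\infty)$ be an interval, or a set $\{t>0:\theta(t)\in I\}$ for
an arc $I$. We have $1_A(t+p)=1_A(t+p_0)$ for all $p\in Q_0$ unless $\theta$
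lies in a fixed set of probability $O(k^{-1/2})$. Averaging (\ref{line}) for
$h=1_A$ over $Q_0$ and using (\ref{rigid}) gives
\begin{align}\label{renew}
\Pb[t\in A]&=\lambda\Pb[t+p_0\in A]+O(gk^{-0.4}).
\end{align}
The variable $t^*$ satisfies (\ref{renew}) without error term. The second kind
of set and the uniform distribution of $\theta$ show that $t$ and $t^*$ give the
same mass to subintervals of $(-1,0]$, up to $O(k^{-0.4})$. If $\mathcal D$ is
the supremum of the differences in the statement, the first kind of set now gives
$$\mathcal D\leq\lambda(\mathcal D+O(k^{-0.4}))+O(gk^{-0.4}).$$
We have $\lambda\lesssim g$, and $\lambda$ is bounded away from $1$.
\end{proof}

\begin{lem}\label{lemrare} We have $E_p\leq O(gk^{-1/3})$ for all
$p\in P_1\cup\{1\}$.
\end{lem}

\begin{proof} Let $j(t)$ be the largest integer $j$ with $t-jp>-1$. An element
of level $t$ is followed by at most $j(t)$ elements on its $p$-line. Hence
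$$E_p\leq\E\Big[\sum_{i=1}^{j(t)}p\chi(\theta(t-ip))-\delta\Big].$$
This holds also for $p=1$, where $j(t)=\delta$. Since
$pj(t)-\delta=(pj(t)-t)-\theta$, we get $E_p\leq\E H(t)$ with
$$H(t)=(pj(t)-t)^+-\theta(t)+\sum_{i=1}^{j(t)}p\big(\chi(\theta(t-ip))-1\big).$$
The function $H$ vanishes on $(-1,0]$. On an interval of length $1$ near $t>0$,
its size and its total variation are $O(1+t/p_*)$.

The integral of $H$ over any interval of length $1$ in $(0,\infty)$ is at most
$0$. Indeed, $t-pj(t)$ takes no value twice on such an interval, so the first
term has integral at most $1/2$. The second has integral $-1/2$. In the sum,
each index $i$ contributes $p\int_v^1(\chi-1)$ for some $v\in[0,1]$. This is at
most $0$ because $\chi$ is non-increasing with mean $1$.

Let $L=\lceil\log^2k\rceil$ and $A=A_1\cup\cdots\cup A_L$. We have thus
$\E[H(t^*);t^*\in A]\leq 0$. Lemma \ref{lemlaw} and integration by parts on each
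$A_i$ give
\begin{align*}
\E[H(t);t\in A]&\leq O(L^2gk^{-0.4}),\\
\Pb[t>0,t\notin A]&=O(Lgk^{-0.4}),\\
\E[\delta;t\in A]&\geq\gamma-O(L^2\gamma k^{-0.4}).
\end{align*}
Since $\E\delta<\gamma$, the last line gives
$\E[\delta;t\notin A]=O(L^2\gamma k^{-0.4})$. Therefore
$\E[|H(t)|;t\notin A]=O(L^2gk^{-0.4})$.
\end{proof}

\subsection{Proof of Proposition \ref{propC}}

\begin{proof} Consider the right side of (\ref{budget}). Generators outside
$P_1$ contribute negatively by (\ref{Ebounds}). Those of $Q$ contribute at most
$o(1)$ by Proposition \ref{propbulk}. By Lemma \ref{lemrare}, the term $E_1$ and
the $O(\kappa^{-6}/g)$ rare generators contribute at most
$O(k^{0.06-1/3})=o(1)$. This contradicts (\ref{budget}).
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sectproof}

\begin{proof}[Proof of Theorem \ref{main}] If the theorem fails, there is a bad
sequence. It has a subsequence satisfying the hypotheses of Proposition
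\ref{propA}, \ref{propB} or \ref{propC}. This is impossible.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cormain}] A counterexample has $q<K$, and
the maximum of its NSG-composition is $\lceil q\rceil$. The coordinates of an
element of $X$ sum to less than $q+1$. There are at most $(d+1)^{q+1}$ such
vectors. Hence $m<e^{K+1}$ and $c<Km<Ke^{K+1}$.
\end{proof}

\begin{rem} For bounded depth, factorisations of Ap\'ery elements have bounded
length. A single step then changes the proportions of generators by a fixed
amount, and (\ref{cshift}) has no analogue. This is why our method does not
reach NSG-compositions of small maximum.
\end{rem}

\end{document}
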